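\documentclass[11pt]{article}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newcommand{\bfR}{{\bf R}}
\newcommand{\SCR}[1]{{\mathscr #1}}
\newcommand{\CAL}[1]{{\mathcal #1}}
\newcommand{\J}[1]{\langle #1 \rangle}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\begin{flushleft}
{\Large\bf A SHORT PROOF OF THE MOURRE ESTIMATE FOR TIME-PERIODIC MAGNETIC FIELDS}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Kawamoto's Mourre estimate for the Floquet Hamiltonian of a charged particle in a time-periodic magnetic field, with the same conjugate operator. The main point is that the commutator of the potential with the conjugate operator is compact at each fixed time. The proof needs no integral kernel of the propagator and no pseudo-differential calculus. It applies to every H\"older continuous potential that vanishes at infinity.
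\end{abstract}

\begin{flushleft}
{\em Keywords:} Mourre estimate, Floquet Hamiltonian, Hill's equation, magnetic field\\
MSC[81U05, 81Q10]
\end{flushleft}

\section{Introduction}

The method of Mourre \cite{Mo} derives the spectral properties of a selfadjoint operator from the positivity of a commutator. For a charged particle in a time-periodic magnetic field, this positivity was established by Kawamoto \cite{Ka1}. Here we prove his theorem by a shorter and more elementary argument, which uses no result of \cite{Ka1}.

Let $m>0$ and $q\neq0$, and let $B\in L^\infty(\bfR)$ be real and $T$-periodic. On $\SCR{H}=L^2(\bfR^2)$ put $p=-i\nabla$, $L=x_1p_2-x_2p_1$ and $\omega(t)=qB(t)/(2m)$. With the vector potential $A(t,x)=B(t)(-x_2,x_1)/2$, the free Hamiltonian is
\begin{align*}
H_0(t)=\frac{(p-qA(t,x))^2}{2m}=\frac{p^2}{2m}+\frac{m\omega(t)^2}{2}x^2-\omega(t)L .
\end{align*}
We write $U_0(t,s)$ for its propagator. The classical motion is governed by Hill's equation
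\begin{align*}
\zeta_j''(t)+\omega(t)^2\zeta_j(t)=0,\qquad \zeta_1(0)=\zeta_2'(0)=1,\quad \zeta_1'(0)=\zeta_2(0)=0,
\end{align*}
whose discriminant is $D=\zeta_1(T)+\zeta_2'(T)$. If $D^2>4$, the particle escapes exponentially fast. Scattering in this regime was studied by Korotyaev \cite{Ko} and, for pulsed fields, by Adachi--Kawamoto \cite{AK}. Kawamoto \cite{Ka1} related it to the repulsive Hamiltonian $p^2-x^2$, for which Bony--Carles--H\"afner--Michel \cite{BCHM} had introduced a logarithmic conjugate operator; see also Hoshiya \cite{Hos}.

Our assumption on the field is that of \cite{Ka1}.

\begin{Ass}\label{A1}
$D^2>4$ and $\zeta_2(T)\neq0$.
\end{Ass}

In \cite{Ka1} the potential is of class $C^2$, with $|\nabla^jV(x)|\le C\J{x}^{-\gamma_j}$ and $\gamma_j>0$ for $j=0,1,2$, where $\J{x}=(1+x^2)^{1/2}$. The following weaker condition is enough for us.

\begin{Ass}\label{A2}
$V$ is real, $V(x)\to0$ as $|x|\to\infty$, and for some $0<\alpha\le1$,
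\[
[V]_\alpha:=\sup_{x\ne y}\frac{|V(x)-V(y)|}{|x-y|^\alpha}<\infty .
\]
\end{Ass}

Following Howland \cite{How} and Yajima \cite{Ya}, we work in $\SCR{K}=L^2(\bfR/T{\bf Z};\SCR{H})$. The Floquet Hamiltonians of $H_0(t)$ and $H_0(t)+V$ are the selfadjoint operators given by
\begin{align}\label{floquet}
(e^{-i\sigma\hat H_0}\phi)(t)=U_0(t,t-\sigma)\phi(t-\sigma),\qquad \hat H=\hat H_0+V .
\end{align}

We now recall the conjugate operator of \cite{Ka1}. Put $\Omega(t)=\int_0^t\omega(s)ds$ and
\begin{gather}
\rho=\frac{D+\sqrt{D^2-4}}{2},\qquad \lambda=\frac{\log|\rho|}{T}\neq0,\nonumber\\
A_D=\frac{m(\zeta_1(T)-\zeta_2'(T))}{4\zeta_2(T)},\qquad
C_D=\frac{m\sqrt{D^2-4}}{2\zeta_2(T)},\qquad B_D=\frac{\lambda T}{2C_D}. \label{const}
\end{gather}
Appendix \ref{app} checks that these are the constants of \cite{Ka1}. Let $\sigma_D=0$ if $D>2$ and $\sigma_D=1$ if $D<-2$, let $D_D=-(\Omega(T)+\pi\sigma_D)/B_D$, and define
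\begin{gather*}
W_0=(B_D/T)(p^2-C_D^2x^2+D_DL)+\pi\sigma_D/T,\\
\SCR{J}_D(t)=U_0(t,0)e^{-iA_Dx^2}e^{itW_0},\qquad K=e^{iC_Dx^2/2}e^{ip^2/(4C_D)} .
\end{gather*}
With $(J\phi)(t)=\SCR{J}_D(t)\phi(t)$ for $0\le t<T$, the conjugate operator is
\begin{align*}
\hat A=JK\SCR{A}_0K^*J^*,\qquad
\SCR{A}_0=\frac{T}{4B_DC_D}(\log\J{x}-\log\J{p})=\frac{\log\J{x}-\log\J{p}}{2\lambda}.
\end{align*}
The operator $\SCR{A}_0$ is essentially selfadjoint on the Schwartz space $\SCR{S}=\SCR{S}(\bfR^2)$, see \S\ref{S5}, and we use its closure.

\begin{Thm}\label{T1}
Under Assumptions \ref{A1} and \ref{A2}, $\hat H$ is of class $C^1(\hat A)$ and $i[\hat H,\hat A]$ is bounded. For every $\varphi\in C_0^\infty(\bfR)$ there is a compact operator $\CAL{K}_0$ on $\SCR{K}$ such that, for all $\phi\in\SCR{K}$,
\begin{align*}
(i[\hat H,\hat A]\varphi(\hat H)\phi,\varphi(\hat H)\phi)\ge
\tfrac12\|\varphi(\hat H)\phi\|^2+(\CAL{K}_0\varphi(\hat H)\phi,\varphi(\hat H)\phi).
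\end{align*}
\end{Thm}

\begin{Cor}\label{C1}
Under the same assumptions, each bounded interval contains only finitely many eigenvalues of $\hat H$, counted with multiplicity, and $\hat H$ has no singular continuous spectrum.
\end{Cor}

\begin{Rem}
These statements contain the main theorem of \cite{Ka1} and its corollary. In a later paper \cite{Ka2}, Kawamoto treats the singular continuous spectrum by resolvent estimates, for bounded continuous $V$ with $|V|^{1/2}\in L^k$ for some $4<k<\infty$. That class neither contains nor is contained in ours, and that method does not give a Mourre estimate. The only earlier proof of the estimate known to us is the one in \cite{Ka1}.
\end{Rem}

The proof in \cite{Ka1} has four steps. The monodromy operator is factorized by comparing integral kernels. The operator $f(x)(\hat H_0-z)^{-1}f(x)$, with $f$ a cut-off, is shown to be compact by computing the kernel of $U_0(t,s)$ and studying the set where it is singular. The commutator $[V,\hat A]$ is estimated in weighted spaces by the Helffer--Sj\"ostrand formula and interpolation. Positivity comes from the G\aa rding inequality.

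We observe instead that $[V,\log\J{v_1x+v_2p}]$ is compact on $\SCR{H}$ for all real $v_1,v_2$, although $V$ itself is not. This follows from Frullani's integral for the logarithm. Any bounded family of compact operators is relatively compact with respect to $\hat H$, for a reason that has nothing to do with dispersion (\S\ref{S4}). These two facts replace the second and third steps. The first step reduces to finding the eigenvectors of a $2\times2$ matrix (\S\ref{S3}), and the fourth to expanding a square.

\section{The free propagator}

For a row vector $v=(v_1,v_2)\in\bfR^2$ put $Y_v=v_1x+v_2p$. The two components of $Y_v$ commute, so $g(Y_v)$ is defined for Borel functions $g$ on $\bfR^2$. It is a multiplication operator if $v_2=0$, and otherwise
\begin{align}\label{gauge}
g(Y_v)=e^{-iv_1x^2/(2v_2)}\,g(v_2p)\,e^{iv_1x^2/(2v_2)} .
\end{align}
In particular, $g(Y_v)$ commutes with the rotations $e^{i\tau L}$ when $g$ is radial. We also use the generator of dilations $\Lambda=(x\cdot p+p\cdot x)/2$, for which $e^{i\tau\Lambda}xe^{-i\tau\Lambda}=e^\tau x$ and $e^{i\tau\Lambda}pe^{-i\tau\Lambda}=e^{-\tau}p$.

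The fundamental matrix of the system $x'=p/m$, $p'=-m\omega^2x$ is
\begin{align*}
M(t)=\begin{pmatrix}\zeta_1(t)&\zeta_2(t)/m\\ m\zeta_1'(t)&\zeta_2'(t)\end{pmatrix},
\qquad \det M(t)=1,\qquad M(t+T)=M(t)M(T).
\end{align*}
All we need about $U_0$ is the standard fact that it moves $x$ and $p$ along this classical flow. Since $B$ is only bounded, we include a proof, based on the substitution familiar from Lewis--Riesenfeld \cite{LR}.

\begin{Lem}\label{L1}
$U_0(t,0)$ is strongly continuous and maps $\SCR{S}$ onto itself. For radial $g$,
\begin{align}\label{heis}
U_0(t,0)^*g(Y_v)U_0(t,0)=g(Y_{vM(t)}).
\end{align}
\end{Lem}

\begin{proof}
Write $\zeta_1+i\zeta_2/m=re^{i\theta}$ with $r>0$ and $\theta(0)=0$. Then $\theta'=1/(mr^2)$ and $r''+\omega^2r=1/(m^2r^3)$. Put $\kappa=mr'/r$ and
\[
U_1(t)=e^{i\kappa x^2/2}e^{-i(\log r)\Lambda}e^{-i\theta(p^2+x^2)/2}.
\]
This family is strongly continuous, maps $\SCR{S}$ onto itself, and has $U_1(0)=1$. On $\SCR{S}$, for almost every $t$,
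\[
iU_1'U_1^*=-\frac{\kappa'}{2}x^2+\frac{r'}{r}(\Lambda-\kappa x^2)
+\frac{\theta'}{2}\Big(r^2(p-\kappa x)^2+\frac{x^2}{r^2}\Big)
=\frac{p^2}{2m}+\frac{m\omega^2}{2}x^2 .
\]
Hence $U_0(t,0)=e^{i\Omega(t)L}U_1(t)$. The operators $U_1^*xU_1$ and $U_1^*pU_1$ solve the classical system, so $U_1^*Y_vU_1=Y_{vM(t)}$. The rotation commutes with $g(Y_v)$, and \eqref{heis} follows.
\end{proof}

\section{Hill's equation}\label{S3}

Put $v_+=(2A_D+C_D,1)/(2C_D)$ and $v_-=(2A_D-C_D,1)$, and define
\[
v_\pm(t)=e^{\pm\lambda t}v_\pm M(t)^{-1},\qquad X(t)=Y_{v_+(t)},\qquad P(t)=Y_{v_-(t)},\qquad G(t)=\SCR{J}_D(t)K .
\]
Up to a rotation and the factors $e^{\pm\lambda t}$, the operators $X(t)$ and $P(t)$ are linear integrals of motion, as used by Malkin--Man'ko--Trifonov \cite{MMT}.

\begin{Lem}\label{L2}
The vectors $v_\pm(t)$ are bounded in $t$, and $G(t)$ maps $\SCR{S}$ onto itself. For radial $g$, the operators $g(X(t))$ and $g(P(t))$ are $T$-periodic, and
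\begin{gather}
G(t)g(x)G(t)^*=g(X(t)),\qquad G(t)g(p)G(t)^*=g(P(t)),\label{G}\\
\begin{aligned}
U_0(t+\sigma,t)^*g(X(t+\sigma))U_0(t+\sigma,t)&=g(e^{\lambda\sigma}X(t)),\\
U_0(t+\sigma,t)^*g(P(t+\sigma))U_0(t+\sigma,t)&=g(e^{-\lambda\sigma}P(t)).
\end{aligned}\label{scale}
\end{gather}
\end{Lem}

\begin{proof}
The eigenvalues of $M(T)$ are $\rho^{\pm1}$. By \eqref{const}, $(2A_D\pm C_D)\zeta_2(T)/m=\zeta_1(T)-\rho^{\mp1}$, so $v_\pm$ is a multiple of the first row of $M(T)-\rho^{\mp1}$. The Cayley--Hamilton theorem gives $v_\pm M(T)=\rho^{\pm1}v_\pm$. Therefore $v_\pm(t+T)=(\operatorname{sgn}\rho)\,v_\pm(t)$, which proves boundedness and periodicity. The identities \eqref{scale} follow from \eqref{heis}, because $v_\pm(t+\sigma)M(t+\sigma)M(t)^{-1}=e^{\pm\lambda\sigma}v_\pm(t)$.

Next, $KxK^*=(p+C_Dx)/(2C_D)$ and $KpK^*=p-C_Dx$. Thus $K\Lambda K^*=(p^2-C_D^2x^2)/(2C_D)$, and $G_0=e^{-iA_Dx^2}K$ satisfies
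\begin{align}\label{G0}
G_0xG_0^*=Y_{v_+},\qquad G_0pG_0^*=Y_{v_-}.
\end{align}
Since $K$ commutes with $L$, we obtain
\[
G(t)=U_0(t,0)\,G_0\,e^{i\lambda t\Lambda}\,e^{it(B_DD_DL+\pi\sigma_D)/T}.
\]
Each factor maps $\SCR{S}$ onto itself, and the last one commutes with $g(x)$ and $g(p)$. Now \eqref{G} follows from \eqref{G0} and \eqref{heis}.
\end{proof}

\section{Relative compactness}\label{S4}

We identify a bounded, strongly measurable, $T$-periodic family $S(t)$ of operators on $\SCR{H}$ with the operator $(S\phi)(t)=S(t)\phi(t)$ on $\SCR{K}$. The families used below are measurable, because they are built from strongly continuous ones by products and integrals. Put
\begin{align}\label{laplace}
R_0=(\hat H_0-i)^{-1}=i\int_0^\infty e^{-\sigma}e^{-i\sigma\hat H_0}d\sigma .
\end{align}
Compactness arguments based on this formula go back to \cite{How,Ya}. We need only the following soft version.

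\begin{Lem}\label{L3}
Let $S(t)$ be such a family, with $S(t)$ compact on $\SCR{H}$ for every $t$. Then $S\,1_I(\hat H)$ is compact on $\SCR{K}$ for every bounded interval $I$.
\end{Lem}

\begin{proof}
By \eqref{floquet} and \eqref{laplace}, $(R_0\phi)(t)=\Phi_t\phi$ for almost every $t$, where
\[
\Phi_t\phi=i\int_0^\infty e^{-\sigma}U_0(t,t-\sigma)\phi(t-\sigma)d\sigma,\qquad
\|\Phi_t\phi\|_{\SCR{H}}\le\frac{T^{1/2}}{1-e^{-T}}\|\phi\|_{\SCR{K}} .
\]
Let $\phi_n\to0$ weakly in $\SCR{K}$. For each $t$ we have $\Phi_t\phi_n\to0$ weakly in $\SCR{H}$, hence $\|S(t)\Phi_t\phi_n\|\to0$. These norms are bounded uniformly in $n$ and $t$, so $\|SR_0\phi_n\|_{\SCR{K}}\to0$ by dominated convergence. Thus $SR_0$ is compact, and so is $S\,1_I(\hat H)=SR_0\,(\hat H-V-i)1_I(\hat H)$.
\end{proof}

On $\SCR{H}$ we use one compactness criterion: $f(x)g(p)$ is compact if $f$ and $g$ are continuous and vanish at infinity. Indeed, it is Hilbert--Schmidt when $f$ and $g$ have compact support, and the general case is a norm limit.

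\section{Mourre theory}\label{S5}

Let $N=p^2+x^2$. By Nelson's commutator theorem \cite[Theorem X.37]{RS}, the symmetric operator $\SCR{A}_0$ is essentially selfadjoint on $\SCR{S}$ provided that $\|\SCR{A}_0f\|\le C\|Nf\|$ and $\pm i[N,\SCR{A}_0]\le CN$ on $\SCR{S}$. The first bound is clear. The second follows from $i[N,\log\J{x}]=p\cdot x\J{x}^{-2}+\J{x}^{-2}x\cdot p$ and the Fourier transform of this identity. By Lemma \ref{L2}, $\hat A$ is therefore the direct integral of the $T$-periodic family of selfadjoint operators
\begin{align*}
\SCR{A}(t)=G(t)\SCR{A}_0G(t)^*=\frac{\log\J{X(t)}-\log\J{P(t)}}{2\lambda},
\end{align*}
each of which has $\SCR{S}$ as a core.

We use the usual terminology \cite[\S5.1, \S6.2]{ABG}. A bounded operator $S$ belongs to $C^1(\hat A)$ if the form $i[S,\hat A]$ on the domain of $\hat A$ is given by a bounded operator, which we call $\ad S$. It belongs to $C^2(\hat A)$ if also $\ad S\in C^1(\hat A)$. The class $C^1(\hat A)$ is closed under products and bounded inverses, and $\ad$ obeys the Leibniz rule. The operator $\hat H$ is of class $C^k(\hat A)$ if $R=(\hat H-i)^{-1}\in C^k(\hat A)$. In that case the form $i[\hat H,\hat A]$ on the domain of $\hat H$ is determined by $\ad R=-R\,i[\hat H,\hat A]\,R$.

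\subsection{Two commutators}

Put $h(y)=1-\J{y}^{-2}$ and $Q(t)=\frac12\big(h(X(t))+h(P(t))\big)$.

\begin{Lem}\label{L4}
$R_0\in C^1(\hat A)$ and $\ad R_0=-R_0QR_0$.
\end{Lem}

\begin{proof}
We have $\partial_\tau\log\J{e^{\pm\lambda\tau}y}=\pm\lambda h(e^{\pm\lambda\tau}y)$. So \eqref{scale} gives
\[
U_0(t+\sigma,t)^*\SCR{A}(t+\sigma)U_0(t+\sigma,t)
=\SCR{A}(t)+\int_0^\sigma U_0(t+\tau,t)^*Q(t+\tau)U_0(t+\tau,t)\,d\tau
\]
on $\SCR{S}$. As $\SCR{S}$ is a core for both sides, this is an equality of selfadjoint operators. By \eqref{floquet} it says that
\[
e^{i\sigma\hat H_0}\hat Ae^{-i\sigma\hat H_0}=\hat A+\int_0^\sigma e^{i\tau\hat H_0}Qe^{-i\tau\hat H_0}d\tau .
\]
Hence $\ad e^{-i\sigma\hat H_0}=-i\int_0^\sigma e^{-i(\sigma-\tau)\hat H_0}Qe^{-i\tau\hat H_0}d\tau$. Multiply by $ie^{-\sigma}$, integrate over $\sigma>0$, and use \eqref{laplace}.
\end{proof}

For $z=(z_1,z_2)\in\bfR^2\times\bfR^2$ let $w(z)=e^{i(z_1\cdot x+z_2\cdot p)}$. For a bounded operator $S$ on $\SCR{H}$ and $0<\beta\le1$, put
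\[
|S|_\beta=\sup_{z\neq0}|z|^{-\beta}\|[S,w(z)]\| .
\]
Since $w(z)Y_vw(z)^*=Y_v+v_1z_2-v_2z_1$, every bounded H\"older function $g$ satisfies
\begin{align}\label{holder}
|g(Y_v)|_\beta\le|v|^\beta[g]_\beta .
\end{align}
In particular $|V|_\alpha<\infty$. The next lemma rests on the classical representation of $\log(1-\Delta)$ through the heat semigroup. See Feulefack \cite{Fe} for the action of that operator on H\"older functions.

\begin{Lem}\label{L5}
Let $S$ be bounded with $|S|_\beta<\infty$, and put $E_s=e^{-sY_v^2}$ for $s>0$. Then
\begin{align}\label{heat}
\|[S,E_s]\|\le C_\beta|v|^\beta|S|_\beta\,s^{\beta/2},
\end{align}
and the form $[S,\log\J{Y_v}]$ on $\SCR{S}$ is given by the norm convergent integral
\begin{align}\label{frullani}
[S,\log\J{Y_v}]=-\frac12\int_0^\infty[S,E_s]\,e^{-s}\frac{ds}{s}.
\end{align}
Consequently, a family $S(t)$ as in \S\ref{S4} with $\sup_t|S(t)|_\beta<\infty$ belongs to $C^1(\hat A)$, and $\ad S$ is the family $i[S(t),\SCR{A}(t)]$.
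\end{Lem}

\begin{proof}
The Fourier transform of the Gaussian gives
\[
E_s=\frac1{4\pi}\int_{\bfR^2}e^{-u^2/4}\,w(\sqrt s\,v_1u,\sqrt s\,v_2u)\,du,
\]
which implies \eqref{heat}. Frullani's integral reads
\[
\log\J{y}=\frac12\int_0^\infty(1-e^{-sy^2})e^{-s}\frac{ds}{s}.
\]
With $y=Y_v$ it converges on each $f\in\SCR{S}$, because $\|(1-E_s)f\|\le s\|Y_v^2f\|$. This gives \eqref{frullani}, and \eqref{heat} gives convergence in norm.

For the last assertion, recall that $v_\pm(t)$ are bounded. So the forms $[S(t),\SCR{A}(t)]$ are bounded uniformly in $t$ on the core $\SCR{S}$, hence on the domain of $\SCR{A}(t)$. It remains to integrate over a period.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By Lemma \ref{L5}, $V\in C^1(\hat A)$. With Lemma \ref{L4} this shows that $R=R_0(1+VR_0)^{-1}\in C^1(\hat A)$, and the Leibniz rule gives
\begin{align}\label{adR}
\ad R=-R(Q+\ad V)R .
\end{align}
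Thus $i[\hat H,\hat A]=Q+\ad V$, which is bounded.

We claim that $[V,\log\J{Y_v}]$ is compact on $\SCR{H}$ for every $v$. If $v_2=0$, it vanishes. If $v_2\ne0$, then by \eqref{gauge} the operator $VE_s$ is unitarily equivalent to $V(x)e^{-sv_2^2p^2}$, which is compact. So $[V,E_s]$ is compact, and \eqref{frullani} proves the claim. Hence $(\ad V)(t)$ is compact for every $t$.

Now put $a=\J{X(t)}^{-2}$ and $b=\J{P(t)}^{-2}$, so that $2Q(t)=2-a-b$. Since $a^2\le a$ and $b^2\le b$,
\[
0\le(1-a-b)^2\le1-a-b+ab+ba=2Q(t)-1+ab+ba .
\]
By \eqref{G}, $ab=G(t)\J{x}^{-2}\J{p}^{-2}G(t)^*$ is compact. We have shown that
\[
i[\hat H,\hat A]\ge\tfrac12+S,\qquad S(t)=(\ad V)(t)-\tfrac12(ab+ba),
\]
where $S(t)$ is a bounded family of compact operators. Take a bounded interval $I\supset\operatorname{supp}\varphi$. The operator $\CAL{K}_0=1_I(\hat H)\,S\,1_I(\hat H)$ is compact by Lemma \ref{L3}, and the theorem follows.\qed

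\subsection{Proof of Corollary \ref{C1}}

We use the abstract Mourre theorem in the following form, which requires no spectral gap. Suppose that $\hat H$ is of class $C^2(\hat A)$, and that on a bounded open interval $I$,
\[
1_I(\hat H)\,i[\hat H,\hat A]\,1_I(\hat H)\ge\delta\,1_I(\hat H)+\CAL{K}_0
\]
with $\delta>0$ and $\CAL{K}_0$ compact. Then $I$ contains finitely many eigenvalues, counted with multiplicity, and no singular continuous spectrum. See \cite[Corollary 7.2.11, Lemma 7.2.12]{ABG} together with \cite[Theorem 0.1]{Sa} or \cite[Theorem 1]{Ge}.

By Theorem \ref{T1} and \eqref{adR}, it suffices to show that $Q$ and $\ad V$ belong to $C^1(\hat A)$. For $Q$ this follows from \eqref{holder} and Lemma \ref{L5}, because $h$ is Lipschitz.

For $\ad V$, let $v=v_\pm(t)$ and consider
\[
Z=[[V,E_s],w(z)]=[[V,w(z)],E_s]+[V,[E_s,w(z)]].
\]
Below, $C$ is independent of $s$, $t$ and $z$. The first expression and \eqref{heat} give $\|Z\|\le Cs^{\alpha/2}$. By \eqref{holder} and scaling, $|E_s|_\alpha\le Cs^{\alpha/2}$, so the second expression gives $\|Z\|\le C(1+s^{\alpha/2})|z|^\alpha$. The geometric mean of these bounds yields
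\[
\|Z\|\le Cs^{\alpha/4}(1+s^{\alpha/4})|z|^{\alpha/2},
\]
which is integrable against $e^{-s}ds/s$. By \eqref{frullani}, $\sup_t|(\ad V)(t)|_{\alpha/2}<\infty$. Lemma \ref{L5} now gives $\ad V\in C^1(\hat A)$.\qed

\begin{Rem}
The condition $\zeta_2(T)\neq0$ serves only to write down $v_\pm$ and $G_0$. If it fails, choose left eigenvectors $v_\pm$ of $M(T)$ for $\rho^{\pm1}$ that form the rows of a matrix of determinant one. Shears generate $SL(2,\bfR)$, so some product $G_0$ of operators of the forms $e^{icx^2}$ and $e^{icp^2}$ satisfies \eqref{G0}. Lemma \ref{L2} then holds for $G(t)=U_0(t,0)G_0e^{i\lambda t\Lambda}$. Hence Theorem \ref{T1}, with $\hat A=G\SCR{A}_0G^*$, and Corollary \ref{C1} hold for every field with $D^2>4$.
\end{Rem}

\appendix

\section{The constants}\label{app}

In \cite{Ka1} the constants are written in terms of $b(T)=\zeta_2(T)/(2m)$, $a(T)=(1-\zeta_2'(T))/(4b(T))$ and a root of a quadratic equation. For $D>2$ this root is $a_3=\rho$, and for $D<-2$ it is $b_3=-1/\rho$. After these substitutions, the definitions given there read in both cases
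\[
A_D=a(T)+\frac{(\rho-1)^2}{8\rho\, b(T)},\qquad
B_D=\frac{2b(T)\log|\rho|}{\rho-\rho^{-1}},\qquad
C_D=\frac{\rho-\rho^{-1}}{4b(T)} .
\]
Since $(\rho-1)^2/\rho=D-2$ and $\rho-\rho^{-1}=\sqrt{D^2-4}$, they agree with \eqref{const}.

\begin{thebibliography}{BCHM}

\bibitem[AK]{AK} T. Adachi and M. Kawamoto, Quantum scattering in a periodically pulsed magnetic field, Ann. Henri Poincar\'e {\bf 17} (2016), 2409--2438.

\bibitem[ABG]{ABG} W. O. Amrein, A. Boutet de Monvel and V. Georgescu, {\em $C_0$-Groups, Commutator Methods and Spectral Theory of $N$-Body Hamiltonians}, Birkh\"auser, 1996.

\bibitem[BCHM]{BCHM} J.-F. Bony, R. Carles, D. H\"afner and L. Michel, Scattering theory for the Schr\"odinger equation with repulsive potential, J. Math. Pures Appl. {\bf 84} (2005), 509--579.

\bibitem[Fe]{Fe} P. A. Feulefack, The logarithmic Schr\"odinger operator and associated Dirichlet problems, arXiv:2112.08783.

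\bibitem[Ge]{Ge} C. G\'erard, A proof of the abstract limiting absorption principle by energy estimates, J. Funct. Anal. {\bf 254} (2008), 2707--2724.

\bibitem[Hos]{Hos} A. Hoshiya, Uniform resolvent and orthonormal Strichartz estimates for repulsive Hamiltonian, arXiv:2407.05707.

\bibitem[How]{How} J. S. Howland, Scattering theory for Hamiltonians periodic in time, Indiana Univ. Math. J. {\bf 28} (1979), 471--494.

\bibitem[Ka1]{Ka1} M. Kawamoto, Mourre theory for time-periodic magnetic fields, arXiv:1711.06071.

\bibitem[Ka2]{Ka2} M. Kawamoto, Asymptotic completeness of wave operators for Schr\"odinger operators with time-periodic magnetic fields, arXiv:2105.06116.

\bibitem[Ko]{Ko} E. L. Korotyaev, On scattering in an external, homogeneous, time-periodic magnetic field, Math. USSR-Sb. {\bf 66} (1990), 499--522.

\bibitem[LR]{LR} H. R. Lewis and W. B. Riesenfeld, An exact quantum theory of the time-dependent harmonic oscillator and of a charged particle in a time-dependent electromagnetic field, J. Math. Phys. {\bf 10} (1969), 1458--1473.

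\bibitem[MMT]{MMT} I. A. Malkin, V. I. Man'ko and D. A. Trifonov, Coherent states and transition probabilities in a time-dependent electromagnetic field, Phys. Rev. D {\bf 2} (1970), 1371--1385.

\bibitem[Mo]{Mo} E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, Comm. Math. Phys. {\bf 78} (1981), 391--408.

\bibitem[RS]{RS} M. Reed and B. Simon, {\em Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

\bibitem[Sa]{Sa} J. Sahbani, The conjugate operator method for locally regular Hamiltonians, J. Operator Theory {\bf 38} (1997), 297--322.

\bibitem[Ya]{Ya} K. Yajima, Scattering theory for Schr\"odinger equations with potentials periodic in time, J. Math. Soc. Japan {\bf 29} (1977), 729--743.

\end{thebibliography}

\end{document}
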